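\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\Noise}{{\mathcal E}}
\newcommand{\CM}{{\mathbf u}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\begin{center}
{\LARGE Discretization invariance of Besov priors

\vspace{.3cm}

for weakly smoothing measurements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
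\end{center}

\vspace{.8cm}

\noindent{\sc Abstract.} {\it We study Bayesian inversion of $M=AU+\Noise$,
where $U$ has a $B^s_{pp}(\T^d)$ prior, $1\le p<\infty$, and $\Noise$ is white
noise on a Hilbert space $Z$. The data and the unknown are discretized
independently by projections $P_k$ and $T_n$. Lassas, Saksman and Siltanen
proved that the resulting conditional means converge if $A$ is strongly
smoothing. The model itself makes sense exactly when $A:H^\sigma\to Z$ is
bounded, where $\sigma=s+d/2-d/p$. We prove convergence whenever $A$ gains any
positive amount of smoothness beyond this threshold, even if the posterior is
singular with respect to the prior. The mean square root error of linear
functionals of the estimate is bounded above and below by multiples of
$\|A-P_kAT_n\|_{H^\sigma\to Z}$. For $p\ge2$ this error tends to zero if and
only if $A$ is compact. For $p<2$ we need compactness with one logarithm to
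spare. In particular, the $B^1_{11}$ prior is discretization-invariant for
planar X-ray tomography.}

\medskip
{\bf Keywords.} Bayesian inversion, discretization invariance, Besov prior,
singular posterior, concentration of measure

{\bf AMS classification.} 65J22, 62C10, 60E15, 42C40

\section{Introduction}

Suppose that a random function $U$ on the torus $\T^d$ is to be recovered from
the {\it continuum model}
\begin{equation}\label{cont}
M=AU+\Noise ,
\end{equation}
where $A$ is linear and $\Noise$ is Gaussian white noise on a Hilbert space
$Z$. An instrument records only $M_k=P_kM$, where $P_k$ is an orthogonal
projection of finite rank. A computer handles only the first $n$ wavelet terms
$T_nU$ of the unknown, and so works with the {\it computational model}
\begin{equation}\label{comp}
M_{kn}=P_kAT_nU+P_k\Noise .
\end{equation}
The estimate $\CM_{kn}$ used in practice is the posterior mean of the model
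\eqref{comp}, evaluated at the recorded data $M_k$. Discretization invariance
requires that $\CM_{kn}$ approach $\CM=\E(U|M)$ however $k$ and $n$ tend to
infinity. Since $M_k$ is not generated by \eqref{comp}, the estimate
$\CM_{kn}$ is not a conditional expectation, and martingale convergence does
not answer the question.

Lassas, Saksman and Siltanen \cite{LSS} introduced the $B^s_{pp}$ priors and
proved their discretization invariance, with a rate, for operators
\begin{equation}\label{old}
A:B^t_{pp}(\T^d)\to B^r_{11}(\T^d),\qquad t<s-d/p,\quad r>d/2 .
\end{equation}
For the $B^1_{11}(\T^2)$ prior this asks $A$ to gain more than two
derivatives. The X-ray transform gains one half.

We lower the requirement essentially to the point where the model ceases to
exist. Put $\sigma=s+d/2-d/p$. The measurement \eqref{cont} is defined
precisely when $A:H^\sigma\to Z$ is bounded. Write
$\e_{kn}=\|A-P_kAT_n\|_{H^\sigma\to Z}$. Proposition \ref{lower} and Theorem
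\ref{main} give
\begin{equation}\label{twosided}
c\,\e_{kn}\le\sup_{\|\phi\|_{H^{-\sigma}}\le1}
\big(\E\,\bra\CM_{kn}-\CM,\phi\cet^2\big)^{1/2}\le C\,\e_{kn}.
\end{equation}
The lower bound holds for all bounded $A$. The upper bound holds for all
compact $A$ if $p\ge2$. For $1\le p<2$ it holds under a logarithmically
stronger condition, satisfied whenever $A:H^{\sigma-\alpha}\to Z$ is bounded
for some $\alpha>0$. We also obtain almost sure rates in Besov norms and
convergence of the posterior distributions.

Two limitations should be stated. We do not know whether the logarithm can be
removed for $p<2$. Also, our estimates concern data produced by \eqref{cont},
whereas under \eqref{old} the stability estimate of \cite{LSS} holds for every
element of a space of distributions.

We next describe earlier work. Dashti, Harris and Stuart \cite{DHS} extended
the theory of Besov priors to nonlinear problems, and Hosseini and Nigam
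\cite{HN} treated log-concave priors. General perturbation bounds for
posteriors are given in \cite{Sp,GHHH,CL}. Closest to our question is the work
of Lasanen \cite{La2}, who extended the qualitative convergence results of
\cite{LSS} to wide classes of priors and noise models. All these papers use a
density of the posterior with respect to the prior. In our setting no such
density exists unless $A:H^\sigma\to Z$ is Hilbert--Schmidt (Proposition
\ref{singular}). Some Gaussian models without a density are covered by
\cite{La1}; for recent work on Gaussian priors see \cite{CS,Ka}. The general
convergence theorem of Piiroinen \cite{Pi} needs no density, but it uses data
generated by the discretized model; see the discussion in \cite{La2}. We know
of no earlier result for \eqref{cont}--\eqref{comp} beyond the
Hilbert--Schmidt class, unless the prior is Gaussian or the posterior
factorizes.

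The difficulty is that the neglected signal $P_kA(I-T_n)U$ is small in each
fixed direction, while its norm may tend to infinity with $k$. We exploit
instead the cancellation that comes from the symmetry of the prior and the
noise. Several ingredients are borrowed. The auxiliary Gaussian variable of
Section \ref{sec:aux} is the Hubbard--Stratonovich transformation, in the form
used by Bauerschmidt and Bodineau \cite{BB}. Comparing convex Gibbs measures
through a linearized Langevin equation goes back to Helffer and Sj\"ostrand
\cite{HS} and Funaki and Spohn \cite{FS}. Iterating a moment inequality, as in
Lemma \ref{chain}, is familiar from higher order concentration \cite{AW}. The
step that makes our estimate independent of the dimension is Lemma
\ref{separate}.

Section \ref{sec:ex} contains two examples. Section \ref{sec:model} sets up
the models and proves the lower bound. Section \ref{sec:conc} provides the
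probabilistic tools, which are used in Section \ref{sec:quant} to show that
reconstructors depend in a Lipschitz manner on the forward matrix. The
convergence theorem is deduced in Section \ref{sec:conv}.

We write $|\cdot|$ for Euclidean and Hilbert norms, $\|\cdot\|$ for operator
norms, and $\|\cdot\|_q$ for the norm of $L^q(\prob)$. The coordinatewise
product of two vectors is $v\odot f$. The constants $c,C>0$ may change from
line to line.

\section{Examples: deblurring and tomography}\label{sec:ex}

Take the $B^1_{11}(\T^2)$ prior, built from sufficiently regular wavelets.
Then $\sigma=0$, so that $H^\sigma=L^2(\T^2)$.

\subsection{Deblurring}
Let $Z=L^2(\T^2)$, let $A=(I-\Delta)^{-\alpha/2}$, and let $P_k$ be the
truncation to $k$ wavelet terms. Condition \eqref{old} requires $\alpha>2$,
and a posterior density can exist only if $\alpha>1$. Theorem \ref{main}
applies to every $\alpha>0$. Here $\e_{kn}\le C(k^{-\alpha/2}+n^{-\alpha/2})$,
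and for $t<-1$ and $\gamma<\alpha/2$ we get almost surely
\[
\|\CM_{kn}-\CM\|_{B^t_{11}}\le C(\omega)\,(k^{-\gamma}+n^{-\gamma})
\qquad\text{for all }k,n .
\]
For a smooth point spread function, $\gamma$ is limited only by the regularity
of the wavelets. The rate in $n$ obtained for that case in
\cite[Section 6]{LSS} is $n^{-(\tilde t-t)/2}$ with $t<\tilde t<-1$, which
degenerates as $t\to-1$.

\subsection{X-ray tomography}
Identify $\T^2$ with the unit square, let $Z=L^2(S^1\times\R)$, and let $A$ be
the X-ray transform. It gains half a derivative on compactly supported
distributions \cite[Section II.5]{Na}. Hence $A:H^{-\alpha}(\T^2)\to Z$ is
bounded for $0<\alpha<1/2$, and Theorem \ref{main} applies. On the other hand,
the kernel $c|x-y|^{-1}$ of $A^*A$ is not square integrable, so $A$ is not
Hilbert--Schmidt. The computed posteriors therefore converge to a measure that
is singular with respect to the prior.

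\section{The measurement models}\label{sec:model}

Fix $1\le p<\infty$ and $s\in\R$, and set $\sigma=s+d/2-d/p$. Let
$(\psi_\ell)_{\ell\ge1}$ be an orthonormal wavelet basis of $L^2(\T^d)$,
numbered from coarse to fine scales as in \cite{LSS}. We describe
$u=\sum_\ell\ell^{-\sigma/d}x_\ell\psi_\ell$ by its coordinates $x=(x_\ell)$
and use the wavelet norms
\begin{equation}\label{norms}
\|u\|_{H^{\sigma-\alpha}}^2=\sum_\ell\ell^{-2\alpha/d}x_\ell^2,\qquad
\|u\|_{B^t_{pp}}^p=\sum_\ell\ell^{p(t-s)/d}|x_\ell|^p .
\end{equation}
The projection $T_n$ keeps the first $n$ coordinates. Under the $B^s_{pp}$
prior the coordinates $X_\ell$ of $U$ are independent with density
$c_p\exp(-|x|^p)$. Their joint law, in any dimension, is denoted by $\Pi$. For
$t<s-d/p$ the weights in the second sum in \eqref{norms} are summable, so $U$
is an integrable $B^t_{pp}$-valued random variable.

Let $Z$ be a separable Hilbert space and $\Noise$ white noise on $Z$,
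independent of $U$. In coordinates, $A$ becomes the operator
$Ge_\ell=\ell^{-\sigma/d}A\psi_\ell$, and \eqref{cont} means
\[
\bra M,z\cet=\sum_\ell X_\ell\bra Ge_\ell,z\cet+\bra\Noise,z\cet,\qquad z\in Z .
\]
The series converges almost surely if and only if its coefficients are square
summable. By the closed graph theorem this happens for every $z$ if and only
if $G:\ell^2\to Z$ is bounded, that is, $A:H^\sigma\to Z$ is bounded. We
assume this from now on.

Let $P_k$ be orthogonal projections of finite rank that converge strongly to
the identity of $Z$. They need not be nested. Put $M_k=P_kM$ and
$G_{kn}=P_kGT_n$, so that $\e_{kn}=\|G-G_{kn}\|$. The computed posterior is
the probability measure
\[
\pi_{kn}(dx)\propto\exp\big(-\tfrac12|M_k-G_{kn}x|^2\big)\,\Pi(dx),
\qquad x\in\R^n .
\]
Its mean $\bar x_{kn}$ is the coordinate vector of $\CM_{kn}$. The conditional
law of $X$ given $M$ is denoted by $\pi$, and $\bar x=\E(X|M)$ is the
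coordinate vector of $\CM$. For $a\in\ell^2$ we interpret $\bra a,\bar x\cet$
as $\E(\bra a,X\cet|M)$, and we define
\[
\Delta_q(k,n)=\sup_{\|\phi\|_{H^{-\sigma}}\le1}\|\bra\CM_{kn}-\CM,\phi\cet\|_q
=\sup_{|a|\le1}\|\bra a,\bar x_{kn}-\bar x\cet\|_q .
\]

\begin{proposition}\label{singular}
If $G$ is not Hilbert--Schmidt, then $\pi$ and $\Pi$ are almost surely
mutually singular.
\end{proposition}

\begin{proof}
We have $s_k:=\|P_kG\|_{HS}^2\to\infty$. Put
$F_k(x)=s_k^{-1}\bra P_kGx,M_k\cet$, and let $X'$ be a copy of $X$ independent
of $(X,\Noise)$. Then $\E F_k(X)=\E X_1^2$ and $\E F_k(X')=0$. Both variances
are at most $Cs_k^{-2}(\|G^*P_kG\|_{HS}^2+s_k)\le C/s_k$. Along a subsequence
$k_j$ both variables therefore converge almost surely to their means. For
almost every $M$, the set $\{x:F_{k_j}(x)\to\E X_1^2\}$ has $\pi$-measure one
and $\Pi$-measure zero.
\end{proof}

\begin{proposition}\label{lower}
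There is $c=c(p,\|G\|)>0$ such that $\Delta_2(k,n)\ge c\,\e_{kn}$ for all
$k,n$.
\end{proposition}

\begin{proof}
We may assume $\Delta_2(k,n)<\infty$. We bound both terms in
$\e_{kn}\le\|G(I-T_n)\|+\|(I-P_k)G\|$, using $\|\bra M,z\cet\|_2\le C|z|$.

Let $|a|=1$ and $T_na=0$. Then $\bra a,\bar x_{kn}\cet=0$ and
\[
\E\big(\bra a,\bar x\cet\bra M,Ga\cet\big)
=\E\big(\bra a,X\cet\bra M,Ga\cet\big)=|Ga|^2\,\E X_1^2 .
\]
Thus $\Delta_2(k,n)\ge c|Ga|$.

Next let $|z|=1$, $P_kz=0$ and $G^*z\ne0$. Put $a=G^*z/|G^*z|$ and
$V=\bra a,X\cet-\E(\bra a,X\cet|M_k)$. As $\bra\Noise,z\cet$ is independent of
$(X,M_k)$, we have
\[
Y:=\bra M,z\cet-\E(\bra M,z\cet|M_k)=|G^*z|\,V+\bra\Noise,z\cet .
\]
This variable is $M$-measurable, $\|Y\|_2\le C$ and $\E(Y|M_k)=0$. Hence
\[
\E\big(\bra a,\bar x-\bar x_{kn}\cet Y\big)=\E\big(\bra a,X\cet Y\big)
=|G^*z|\,\E V^2 .
\]
A lower bound for $\E V^2$ follows by the argument of van Trees. Let
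\[
S=\sum_\ell a_\ell\,p|X_\ell|^{p-1}\operatorname{sign}X_\ell
-\bra\Noise,P_kGa\cet .
\]
Then $\|S\|_2\le C$, and integration by parts gives $\E(S|M_k)=0$ and
$\E(S\bra a,X\cet)=1$. So $1=\E(SV)\le C\|V\|_2$, and therefore
$\Delta_2(k,n)\ge c|G^*z|$.
\end{proof}

In particular, $\Delta_2(k,n)$ can tend to zero only if $A$ is compact. The
upper bound will be proved under the following hypothesis.

\medskip
\noindent{\bf Assumption A.} {\sl Let $\rho_\ell=1$ if $p\ge2$, and
$\rho_\ell=\log(\ell+1)$ if $1\le p<2$. The map
$e_\ell\mapsto\rho_\ell Ge_\ell$ extends to a compact operator
$\widetilde G:\ell^2\to Z$.}
\medskip

By \eqref{norms}, this holds if $A:H^{\sigma-\alpha}\to Z$ is bounded for some
$\alpha>0$. It follows from \eqref{old} with $Z=L^2$, because
$H^{\sigma-\alpha}\subset B^t_{pp}$ when $t+\alpha<s-d/p$, and
$B^r_{11}\subset L^2$.

\begin{lemma}\label{weights}
Under Assumption A there is a nonincreasing sequence $(\lambda_\ell)$ with
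\begin{equation}\label{lambda}
\lambda_\ell\ge1/\ell,\qquad\lim_{\ell\to\infty}\lambda_\ell\rho_\ell^2=0,
\end{equation}
such that $2|Gx|^2\le\sum_\ell\lambda_\ell x_\ell^2$ for $x\in\ell^2$. The
same inequality holds for $PGT_n$ whenever $P$ is an orthogonal projection.
\end{lemma}

\begin{proof}
Choose $0=n_0<n_1<\cdots$ with
$\|\widetilde G(I-T_{n_j})\|\le4^{-j}\|\widetilde G\|$. Set
$\lambda_\ell=3\|\widetilde G\|^24^{-j}\rho_\ell^{-2}+1/\ell$ for
$n_j<\ell\le n_{j+1}$. Split $x$ into these blocks and apply the
Cauchy--Schwarz inequality. The last claim follows by replacing $x$ with
$T_nx$.
\end{proof}

\section{Random variables and concentration}\label{sec:conc}

In this section and the next, $X$ takes values in $\R^N$ and has law $\Pi$,
and $\Noise$ is a standard Gaussian vector in $\R^K$. {\it Constants do not
depend on $N$ or $K$ unless this is indicated.}

Let $\zeta(\tau)$, $\tau\in\R$, be an independent stationary
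Ornstein--Uhlenbeck process in $\R^N$ with covariance $e^{-|\tau-\tau'|}I$. We
realize it in the Banach space $\mathcal C$ of continuous paths that are
$o(|\tau|)$ at infinity, with norm $\sup_\tau|\zeta(\tau)|/(1+|\tau|)$. Our
sample space is the vector space $\Omega=\R^N\times\R^K\times\mathcal C$ of
triples $\omega=(X,\Noise,\zeta)$. The measure $\prob$ is invariant under
$\omega\mapsto-\omega$.

Let $\mathcal H\subset\Omega$ be the Hilbert sum of $\R^N$, $\R^K$ and the
Cameron--Martin space of $\zeta$. Gradients, Lipschitz constants and distances
on $\Omega$ always refer to translations by elements of $\mathcal H$. For
example, $\omega\mapsto\zeta(\tau)\in\R^N$ is $1$-Lipschitz for each $\tau$.

Log-concave measures on the line \cite{Bo} and Gaussian measures
\cite[Chapter 5]{Bg} satisfy Poincar\'e inequalities. By tensorization,
$\operatorname{Var}V\le C\,\E|\nabla V|^2$ on $\Omega$ with $C=C(p)$. We use
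two standard consequences. The first is
\begin{equation}\label{P1}
\|V\|_q\le|\E V|+Cq\,\big\||\nabla V|\big\|_q,\qquad q\ge2,
\end{equation}
obtained by applying the Poincar\'e inequality to
$(V-\operatorname{med}V)_\pm^{q/2}$. The second is the Gromov--Milman
inequality \cite{GM}:
\begin{equation}\label{P2}
\prob\big(\dist(\cdot,\mathcal A)>r\big)\le Ce^{-cr}
\qquad\text{if }\prob(\mathcal A)\ge1/4 .
\end{equation}
Taking $\mathcal A=\{V\le0\}$, we see that every odd $1$-Lipschitz function
$V$ satisfies
\begin{equation}\label{P3}
\prob(|V|>r)\le Ce^{-cr},\qquad\|V\|_q\le Cq .
\end{equation}

\begin{definition}
A {\em chain of length} $j\ge0$ is a random vector
\[
v=L_jD_jL_{j-1}\cdots L_1D_1L_0a .
\]
Here $a\in\R^N$ and the matrices $L_l$ are deterministic and have norm at most
one. The $D_l$ are random diagonal matrices with $\|D_l\|\le1$, whose
diagonals are $1$-Lipschitz maps $\Omega\to\R^N$, differentiable along
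$\mathcal H$.
\end{definition}

No independence between the $D_l$ is assumed. Note that $|v|\le1$.

\begin{lemma}\label{chain}
A chain of length $j\ge1$ satisfies $\sum_i\|v_i\|_q^2\le(Cjq)^{4j}$ for
$q\ge2$.
\end{lemma}

\begin{proof}
Fix $r\ge2$. For $0\le j\le r/2$ let $w_j$ be the supremum of
$(\sum_i\|v_i\|_{r/j}^2)^{1/2}$ over chains of length $j$, where $r/0=\infty$.
Clearly $w_0\le1$. For $1\le l\le j$ write $v=J^lD_lv^l$. Then $v^l$ is a
chain of length $l-1$, and each column of $J^l$ is a chain of length $j-l$.
The product rule and the Lipschitz condition give
\[
|\nabla v_i|\le\sum_{l=1}^j\Big(\sum_k(J^l_{ik}v^l_k)^2\Big)^{1/2}.
\]
By the inequalities of Minkowski and H\"older, the square of the $L^{r/j}$
norm of the $l$th term is at most
$\sum_k\|J^l_{ik}\|_{r/(j-l)}^2\|v^l_k\|_{r/(l-1)}^2$. The sum of this
quantity over $i$ is at most $w_{j-l}^2w_{l-1}^2$. Since $|\E v|\le1$,
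inequality \eqref{P1} yields
\[
w_j\le1+Cr\sum_{l=1}^jw_{j-l}\,w_{l-1}.
\]
Induction gives $w_j\le((C+1)r^2)^j$. Now take $r=jq$.
\end{proof}

We shall have to estimate $|v(\omega')\odot f(\omega)|$ when $\omega$ depends
on $\omega'$ in an uncontrolled way. The bound $\max_i|f_i(\omega)|$ would
grow with $N$. The next lemma replaces it.

\begin{lemma}\label{separate}
Let $v$ be a chain of length $j$ and let $q\ge2$. Let $f$ be a random vector
with $\|f_i\|_r\le\mathsf m\,r^2$ for all $i$ and all $r\ge2$. Then there are
nonnegative random variables $Y$ and $W$ such that
\[
|v(\omega')\odot f(\omega)|\le Y(\omega')W(\omega)
\qquad\text{for all }\omega,\omega'\in\Omega,
\]
and
\[
\|Y\|_q\le e,\qquad\|W\|_2\le C(j+1)^4(\log q)^2\,\mathsf m .
\]
\end{lemma}

\begin{proof}
Put $S=1+\sum_i\|v_i\|_{4q}^2$ and $\gamma_i=(\|v_i\|_{4q}^2+1/N)/S$, so that
$\sum_i\gamma_i=1$. By Lemma \ref{chain}, the number $\beta=2+\log S$ is at
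most $C(j+1)^2\log q$. Since $|v|\le1$, the inequalities of Jensen and
Cauchy--Schwarz give
\[
|v(\omega')\odot f(\omega)|^\beta\le\sum_iv_i(\omega')^2|f_i(\omega)|^\beta
\le Y(\omega')^\beta\,W(\omega)^\beta ,
\]
where
\[
Y^{2\beta}=\sum_iv_i^4/\gamma_i,\qquad W^{2\beta}=\sum_i\gamma_i|f_i|^{2\beta}.
\]
Now $\|Y^{2\beta}\|_q\le\sum_i\|v_i\|_{4q}^4/\gamma_i\le S^2$, whence
$\|Y\|_q\le S^{1/\beta}\le e$. Finally
$\|W\|_2\le\|W\|_{2\beta}\le4\beta^2\mathsf m$.
\end{proof}

\section{Dimension-free estimates for reconstructors}\label{sec:quant}

Fix a nonincreasing sequence satisfying \eqref{lambda}, and put
$\Lambda=\diag(\lambda_1,\dots,\lambda_N)$. Let $\mathcal G$ be the convex set
of $K\times N$ matrices $G$ with $2G^*G\le\Lambda$. In this section $G$ denotes
an element of $\mathcal G$. For $m\in\R^K$ consider the probability measure
\[
\mu_{G,m}(dx)\propto\exp\big(-\tfrac12|m-Gx|^2\big)\Pi(dx)
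\]
and its mean $\mathcal R(G,m)$, which is the reconstructor in the terminology
of \cite{LSS}. The data will be
\begin{equation}\label{data}
m=\widehat GX+\Noise,\qquad\widehat G\in\mathcal G,
\end{equation}
where $\widehat G$ need not equal $G$. Thus $m$ is an odd $C$-Lipschitz
function of $\omega$. {\it In Sections \ref{sec:aux}--\ref{sec:dyn} constants
depend only on $p$ and $\lambda_1$.}

\subsection{An auxiliary variable}\label{sec:aux}

Let $\Gamma=\Lambda-G^*G$, so that $G^*G\le\Lambda/2\le\Gamma\le\Lambda$.
Given $m$, draw $x$ from $\mu_{G,m}$ and an independent standard Gaussian
vector $\zeta_0$, and set
\begin{equation}\label{hdef}
h=G^*m+\Gamma x+\Gamma^{1/2}\zeta_0=\Lambda x+G^*(m-Gx)+\Gamma^{1/2}\zeta_0 .
\end{equation}
Expanding the squares, we find that the density of $(x,h)$ given $m$ is
proportional to
\[
\exp\big(-\tfrac12|\Gamma^{-1/2}(h-G^*m)|^2\big)
\prod_i\exp\big(-|x_i|^p-\tfrac12\lambda_ix_i^2+h_ix_i\big).
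\]
Define the even convex functions
\[
\Phi_i(y)=\log\int_\R\exp\big(-|x|^p-\tfrac12\lambda_ix^2+yx\big)\,dx
+\text{const},\qquad\Phi_i(0)=0 .
\]
Given $(m,h)$, the $x_i$ are independent with means $\Phi_i'(h_i)$ and
variances $\Phi_i''(h_i)$, and their laws do not depend on $G$ or $m$. The law
of $h$ given $m$ is
\begin{equation}\label{nu}
\nu_{G,m}(dh)\propto
\exp\Big(-\tfrac12|\Gamma^{-1/2}(h-G^*m)|^2+\sum_i\Phi_i(h_i)\Big)dh .
\end{equation}

\begin{lemma}\label{tails}
We have $0\le\Phi_i''\le1/\lambda_i\le i$. If $m$ is given by \eqref{data},
then under the joint law of $(m,x,h)$, for all $i$ and $r\ge1/4$,
\[
\prob(|x_i|>r)\le Ce^{-c\sqrt r},\qquad
\prob(|h_i|>r)\le Ce^{-c\sqrt{r/\lambda_i}} .
\]
\end{lemma}

\begin{proof}
The even function
$\Psi(m)=\log\int\exp(\bra Gx,m\cet-\frac12|Gx|^2)\,\Pi(dx)$ is convex. By
Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are
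log-concave, so $\frac12|m|^2-\Psi(m)$ is also convex. Thus
$0\le\nabla^2\Psi\le I$. The same argument in dimension one gives
$\Phi_i''\le1/\lambda_i$. For $z\in\R^K$ we deduce
\begin{gather}
\int e^{\bra z,Gx-\nabla\Psi(m)\cet}\,\mu_{G,m}(dx)\le e^{|z|^2/2},
\label{subg}\\
\int\Big(\frac{d\mu_{G,m+z}}{d\mu_{G,m}}\Big)^2d\mu_{G,m}
=e^{\Psi(m+2z)-2\Psi(m+z)+\Psi(m)}\le e^{|z|^2}.\label{shift}
\end{gather}

Under $\mu_{G,m}$ the density of $x_i$ is proportional to
$\exp(-|y|^p-g_m(y))$, where $g_m$ is smooth and, by Pr\'ekopa's theorem,
convex. We have $g_{-m}(-y)=g_m(y)$, so the event
$\mathcal A=\{g_m'(0)\ge0\}$ has probability at least $1/2$. On $\mathcal A$
the function $g_m$ is nondecreasing on $[0,\infty)$. The law of $x_i$
conditioned to be positive is then stochastically dominated by that of
$|X_1|$, and so $\mu_{G,m}(x_i>r)\le Ce^{-r/2}$. By \eqref{shift} and the
Cauchy--Schwarz inequality, for arbitrary $\omega$,
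\[
\mu_{G,m}(x_i>r)\le C\exp\big(C\dist(\omega,\mathcal A)^2-r/4\big).
\]
Apply \eqref{P2} at a small multiple of $\sqrt r$. Together with symmetry this
proves the bound for $x_i$.

Let $z=Ge_i$, so that $|z|^2\le\lambda_i$. By \eqref{hdef},
\[
h_i=\lambda_ix_i+\bra z,m-\nabla\Psi(m)\cet-\bra z,Gx-\nabla\Psi(m)\cet
+(\Gamma^{1/2}\zeta_0)_i .
\]
The second term is an odd $C\sqrt{\lambda_i}$-Lipschitz function of $\omega$.
By \eqref{P3}, \eqref{subg} and $\Gamma_{ii}\le\lambda_i$, each of the last
three terms exceeds $r/4$ in modulus with probability at most
$C\exp(-cr/\sqrt{\lambda_i})$. The bound for $h_i$ follows.
\end{proof}

\subsection{A reference measure}\label{sec:ref}

We remove from \eqref{nu} the first $n_0$ functions $\Phi_i$ and, if $p<2$,
the tails of the others. The integer $n_0$ will be chosen in Proposition
\ref{core}. Fix a smooth even function $\chi:\R\to[0,1]$ that equals one on
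$[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Set
\[
\chi_i=0\ \ (i\le n_0),\qquad\chi_i=1\ \ (i>n_0,\ p\ge2),\qquad
\chi_i=\chi\ \ (i>n_0,\ p<2).
\]
Write $\Phi_i=\Phi_i^0+\Phi_i^1$, where both summands are even and vanish at
zero, and $(\Phi^0_i)''=\chi_i\Phi_i''$. Both are convex, hence nonnegative.
The functions $\varphi_i=(\Phi_i^0)'$ are odd and satisfy
\begin{equation}\label{c0}
|\varphi_i'|\le c_0,\qquad|\varphi_i''|\le c_0,\qquad c_0=c_0(p,\lambda_1).
\end{equation}

To prove \eqref{c0}, note that $\Phi_i''(y)$ and $\Phi_i'''(y)$ are central
moments of the density proportional to $e^{-\mathcal V}$, where
$\mathcal V(x)=|x|^p+\frac12\lambda_ix^2-yx$. If $p<2$, only $|y|\le1/2$
matters, and there these moments are uniformly bounded. If $p\ge2$ and $x_0$
minimizes $\mathcal V$, then $(x-x_0)\mathcal V'(x)\ge c|x-x_0|^p$.
Integration by parts gives
\[
c\int|x-x_0|^{p+2}e^{-\mathcal V}\le\int(x-x_0)^3\mathcal V'e^{-\mathcal V}
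=3\int|x-x_0|^2e^{-\mathcal V}.
\]
By H\"older's inequality this bounds the moments about $x_0$ of order up to
$p+2$, uniformly in $y$ and $i$.

Let $\nu^0_{G,m}$ be defined by \eqref{nu} with $\Phi_i^0$ in place of
$\Phi_i$. Then
\begin{equation}\label{w}
\nu_{G,m}\propto w\,\nu^0_{G,m},\qquad w(h)=\exp\sum_i\Phi_i^1(h_i)\ge1 .
\end{equation}

\subsection{Coupling the reference measures}\label{sec:dyn}

Let $G_0,G_1\in\mathcal G$ and $\kappa=\|G_1-G_0\|>0$. Consider the path
$G=G_0+\theta(G_1-G_0)$, $0\le\theta\le1$. A dot denotes $\partial_\theta$,
and we usually suppress $\theta$. Define matrices $S$ by
\[
\dot S=-\dot G^*G\,\Gamma^{-1}S,\qquad S=\Gamma^{1/2}\ \text{ at }\theta=0 .
\]
Both $SS^*$ and $\Gamma$ solve
$\dot\Sigma=-\dot G^*G\Gamma^{-1}\Sigma-\Sigma\Gamma^{-1}G^*\dot G$ with the
same initial value, so $SS^*=\Gamma$. Consequently
$\|G\Gamma^{-1}S\|^2=\|G\Gamma^{-1}G^*\|\le1$, and
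\begin{equation}\label{dots}
\|\dot S\|\le\kappa,\qquad\|\dot\Gamma\|\le C\kappa .
\end{equation}

Let $Q$ be the projection onto the coordinates $i>n_0$. The map
$\varphi(h)=(\varphi_i(h_i))_i$ takes values in the range of $Q$, and
\[
\|\Gamma Q\|\le\|\Gamma^{1/2}\|\,\|\Gamma^{1/2}Q\|
\le\delta:=(\lambda_1\lambda_{n_0+1})^{1/2}.
\]
We can make $\delta$ as small as we wish by increasing $n_0$, and we assume
$c_0\delta\le1/4$. For $F\in\mathcal C$ put
\[
(\K F)(\tau)=\Gamma Q\int_0^\infty e^{-r}F(\tau-r)\,dr .
\]
The norm of $\K$ on $\mathcal C$ is at most $2\delta$. By the contraction
principle, the equation
\begin{equation}\label{fix}
h(\tau)=G^*m+S\zeta(\tau)+(\K\varphi(h))(\tau)
\end{equation}
has a unique solution in $\mathcal C$ for every $\omega$. It is odd in
$\omega$. Given $m$, it is stationary and adapted to $\zeta$. Writing
$d\zeta=-\zeta\,d\tau+\sqrt2\,d\mathsf B$ with a Brownian motion $\mathsf B$,
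we obtain
\[
dh=\big(G^*m-h+\Gamma\varphi(h)\big)d\tau+\sqrt2\,S\,d\mathsf B .
\]
The drift is $\Gamma$ times the gradient of the logarithmic density of
$\nu^0_{G,m}$, and $SS^*=\Gamma$. Hence $\nu^0_{G,m}$ is the unique invariant
probability measure of this nondegenerate diffusion, and
\begin{equation}\label{law}
\text{the conditional law of $h(0)$ given $m$ is }\nu^0_{G,m}.
\end{equation}

An equation $F=F_0+\K(\widetilde DF)$ with $\|\widetilde D(\tau)\|\le c_0$ is
solved in $\mathcal C$ by the Neumann series $\sum_j(\K\widetilde D)^jF_0$,
and $\sup_\tau|F|\le\frac43\sup_\tau|F_0|$. Differences of solutions of
\eqref{fix} satisfy such equations. It follows that $h(\tau)$ is $C$-Lipschitz
in $\omega$, and that it is continuously differentiable in $\theta$ and along
lines in $\mathcal H$. Put $D(\tau)=\diag(\varphi_i'(h_i(\tau)))$. By
\eqref{c0} there is $c_1=c_1(p,\lambda_1)\ge c_0$ such that $\varphi(h(\tau))$
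and the diagonal of $D(\tau)$ are $c_1$-Lipschitz in $\omega$. The derivative
$f=\dot h$ is odd and stationary, and it solves
\begin{equation}\label{lin}
f=b+\K(Df),
\end{equation}
where
\[
b(\tau)=\dot G^*m+\dot S\zeta(\tau)
+\dot\Gamma\int_0^\infty e^{-r}\varphi(h(\tau-r))\,dr .
\]
By \eqref{dots}, $b(\tau)$ is an odd $C\kappa$-Lipschitz function of $\omega$.

The length of $f(0)$ may be of order $\kappa\sqrt N$. Nevertheless, its
component in each fixed direction is of order $\kappa$.

\begin{proposition}\label{core}
One can choose $n_0$, depending only on $p$ and $(\lambda_\ell)$, so that for
all $|a|\le1$, $q\ge2$ and $\theta\in[0,1]$,
\[
\|\bra a,f(0)\cet\|_q+\|\bra a,D(0)f(0)\cet\|_q\le C\kappa q^2 .
\]
\end{proposition}

\begin{proof}
Fix $\theta$ and assume $c_1\delta\le1/4$. Set
\[
\mathsf m=\sup_{r\ge2}\ \max_i\ r^{-2}\|f_i(0)\|_r .
\]
This is finite, since the Neumann series for \eqref{lin}, stationarity and
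\eqref{P3} give $\||f(0)|\|_r\le\frac43\||b(0)|\|_r\le CN\kappa r$.

Let $\omega'=\omega+\xi$ with $\xi\in\mathcal H$. Primed quantities are
evaluated at $\omega'$ and the others at $\omega$. Subtracting the equations
\eqref{lin}, we get
\begin{equation}\label{diff}
f'-f=\sum_{j\ge0}(\K D')^j\big[\,b'-b+\K((D'-D)f)\,\big].
\end{equation}
The terms containing $b'-b$ have total length at most $C\kappa|\xi|$. To treat
the others, let $0>\tau_1>\tau_2>\cdots$ be the points of a Poisson process of
unit intensity on the negative axis, and let $\Av$ denote the average over
these points. For fixed points,
\[
v_j=\delta^{-j-1}c_1^{-j}\,
Q\Gamma D(\tau_j)\,Q\Gamma\cdots D(\tau_1)\,Q\Gamma a
\]
is a chain of length $j$. Taking adjoints, we find
\begin{multline*}
\big\bra a,\big[(\K D')^j\K((D'-D)f)\big](0)\big\cet\\
=\delta^{j+1}c_1^j\,
\Av\big\bra v_j',\,(D'-D)(\tau_{j+1})\,f(\tau_{j+1})\big\cet .
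\end{multline*}
The diagonal of $(D'-D)(\tau_{j+1})$ has Euclidean length at most $c_1|\xi|$.
Therefore $V=\bra a,f(0)\cet$ satisfies
\begin{equation}\label{incr}
V'-V\le C|\xi|\Big(\kappa+\delta\sum_{j\ge0}2^{-j}
\Av|v_j'\odot f(\tau_{j+1})|\Big).
\end{equation}

Fix $q\ge2$ and apply Lemma \ref{separate}, with exponent $2q$, to $v_j$ and
$f(\tau_{j+1})$. The resulting variables $Y_j,W_j$ are given by explicit
formulas, which are measurable in the Poisson points. Define
$Y^2=\sum_j2^{-j}\Av Y_j^2$ and $W^2=\sum_j2^{-j}\Av W_j^2$. Then
\[
\|Y\|_{2q}\le C,\qquad\|W\|_2\le C(\log2q)^2\,\mathsf m\le Cq\,\mathsf m,
\]
and by the Cauchy--Schwarz inequality
\[
V(\omega')-V(\omega)\le C|\xi|\big(\kappa+\delta\,Y(\omega')W(\omega)\big).
\]
Since $V$ is odd, the set $\mathcal A=\{V\le0,\ W\le2\|W\|_2\}$ has
probability at least $1/4$. Minimizing over $\omega\in\mathcal A$ gives
\[
\max(V,0)\le C\dist(\cdot,\mathcal A)\,\big(\kappa+\delta q\,\mathsf m\,Y\big).
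\]
By \eqref{P2}, H\"older's inequality and symmetry,
\begin{equation}\label{closed}
\|V\|_q\le C_2\,q^2(\kappa+\delta\,\mathsf m),\qquad C_2=C_2(p,\lambda_1).
\end{equation}
Taking $a=e_i$ we get $\mathsf m\le C_2(\kappa+\delta\mathsf m)$. We now fix
$n_0$ so large that also $C_2\delta\le1/2$. Then $\mathsf m\le2C_2\kappa$, and
\eqref{closed} is the first assertion.

The variable $V=\bra a,D(0)f(0)\cet$ is odd too, and
\[
V'-V=\bra D'(0)a,f'(0)-f(0)\cet+\bra a,(D'(0)-D(0))f(0)\cet .
\]
The first term is estimated from \eqref{diff} as before, using chains with the
additional factor $D(0)/c_1$. The second is at most $c_1|\xi|\,|a\odot f(0)|$,
and $a$ is a chain of length zero. The same argument therefore gives
$\|V\|_q\le Cq^2(\kappa+\mathsf m)\le C\kappa q^2$.
\end{proof}

\subsection{Return to the posterior}

It remains to restore the weight $w$. From now on constants may depend on $q$
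and on the whole sequence $(\lambda_\ell)$. For two probability measures, let
$d_J$ denote the total variation distance between their marginals on the first
$J$ coordinates.

\begin{theorem}\label{stability}
Let $G_0,G_1,\widehat G\in\mathcal G$, $m=\widehat GX+\Noise$ and
$2\le q<\infty$. Then for $|a|\le1$ and $J\le N$,
\begin{align*}
\big\|\bra a,\mathcal R(G_1,m)-\mathcal R(G_0,m)\cet\big\|_q
&\le C\,\|G_1-G_0\|,\\
\big\|d_J(\mu_{G_1,m},\mu_{G_0,m})\big\|_q&\le C_J\|G_1-G_0\| .
\end{align*}
The constants depend only on $p$, $q$, $(\lambda_\ell)$ and, in the second
line, $J$.
\end{theorem}

\begin{proof}
Write $h,f,D$ for the values at time zero of the processes constructed above.
Let
\[
\mathsf z(\theta)=\E(w(h)|m)\ge1,\qquad
d\prob_\theta=\frac{w(h)}{\mathsf z(\theta)}\,d\prob ,
\]
and denote the corresponding expectation and norms by $\E_\theta$ and
$\|\cdot\|_{q,\theta}$. Under $\prob_\theta$ the law of $m$ is unchanged. By
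\eqref{w} and \eqref{law}, the conditional law of $h$ is $\nu_{G,m}$. Thus
Lemma \ref{tails} applies to $h$ under $\prob_\theta$.

{\it Step 1: the removed terms.} Let $I_i$ be the indicator of the event
$\chi_i(y)\ne1$ for some $|y|\le|h_i|$. The function $\Phi_i^1$ and its first
two derivatives at $h_i$ are bounded in modulus by $H_i:=i(1+h_i^2)I_i$. We
claim that, for every $q$,
\begin{equation}\label{sum}
\sum_i\|H_i\|_{q,\theta}\le C .
\end{equation}
All moments of $h_i$ are bounded uniformly in $i$ by Lemma \ref{tails}, which
takes care of $i\le n_0$. Let $i>n_0$. If $p\ge2$, then $I_i=0$. If $p<2$,
then
\[
\E_\theta I_i\le\prob_\theta(|h_i|>1/4)\le C\exp(-c\lambda_i^{-1/2}),
\]
which by \eqref{lambda} decays faster than every power of $i$. This proves
\eqref{sum}. In particular $\|\log w(h)\|_{q,\theta}\le C$ for every $q$.

{\it Step 2: change of measure.} Suppose that $\|V\|_r\le Cr^2$ for all
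$r\ge2$. Then $\E\exp(2c|V|^{1/2})\le C$ for some $c>0$. At each point, either
$d\prob_\theta/d\prob\le\exp(c|V|^{1/2})$ or $|V|\le(c^{-1}\log w(h))^2$.
Hence
\[
\E_\theta|V|^q\le\E\big(|V|^qe^{c|V|^{1/2}}\big)
+\E_\theta\big(c^{-1}\log w(h)\big)^{2q}\le C .
\]
By \eqref{P3} and Proposition \ref{core} we conclude that, for $|a|\le1$,
\begin{equation}\label{tilted}
\|\bra a,\varphi(h)\cet\|_{q,\theta}\le C,\qquad
\|\bra a,f\cet\|_{q,\theta}+\|\bra a,Df\cet\|_{q,\theta}\le C\kappa .
\end{equation}

{\it Step 3: differentiation.} Put $F=\sum_ia_i\Phi_i'(h_i)$, so that
$\bra a,\mathcal R(G,m)\cet=\E_\theta(F|m)$, and put $\mathsf L=\log w(h)$. We
have
\begin{gather*}
|F|\le|\bra a,\varphi(h)\cet|+\sum_iH_i,\qquad
|\dot F|\le|\bra a,Df\cet|+\sum_iH_i|f_i|,\\
|\dot{\mathsf L}|\le\sum_iH_i|f_i| .
\end{gather*}
By \eqref{sum}, \eqref{tilted} and H\"older's inequality, for every $q$ and
uniformly in $\theta$,
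\begin{equation}\label{three}
\|F\|_{q,\theta}\le C,\qquad
\|\dot F\|_{q,\theta}+\|\dot{\mathsf L}\|_{q,\theta}\le C\kappa .
\end{equation}

Since $\Phi_i^0\ge0$, the number $\mathsf z(\theta)$ is at most the integral
of $\exp\sum_i\Phi_i$ against the Gaussian measure $N(G^*m,\Gamma)$. This
integral equals $C_Ne^{\Psi(m)}\le C_Ne^{|m|^2/2}$, with $\Psi$ as in the
proof of Lemma \ref{tails}. So $\mathsf z$ is bounded in $\theta$ for fixed
$m$. By \eqref{three}, for almost every $m$,
\[
\int_0^1\E\big(w(h)(|\dot F|+|F\dot{\mathsf L}|+|\dot{\mathsf L}|)\,\big|\,m\big)
\,d\theta<\infty .
\]
By Fubini's theorem, $\E(Fw(h)|m)$ and $\mathsf z$ are then absolutely
continuous in $\theta$ and may be differentiated under the expectation. For
their quotient we get
\[
\frac d{d\theta}\E_\theta(F|m)=\E_\theta(\dot F|m)
+\E_\theta(F\dot{\mathsf L}|m)-\E_\theta(F|m)\,\E_\theta(\dot{\mathsf L}|m).
\]
By \eqref{three} the right side has $L^q$ norm at most $C\kappa$. Integration
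over $\theta$ proves the first estimate.

For the second, let $E\subset\R^J$ be a Borel set, and let $F$ be the
conditional probability of $(x_1,\dots,x_J)\in E$ given $h$. It depends only
on $h_1,\dots,h_J$, and $|F|\le1$ and
$|\partial_iF|\le(\Phi_i'')^{1/2}\le\sqrt J$. The same differentiation gives
\[
d_J(\mu_{G_1,m},\mu_{G_0,m})\le\int_0^1\E_\theta\Big(\sqrt J\sum_{i\le J}|f_i|
+2|\dot{\mathsf L}|\ \Big|\ m\Big)d\theta ,
\]
since the right side does not depend on $E$. Now use \eqref{tilted} and
\eqref{three}.
\end{proof}

\section{Convergence of the estimates}\label{sec:conv}

We return to the setting of Section \ref{sec:model} and put
\[
\eta_1(k)=\|(I-P_k)A\|_{H^\sigma\to Z},\qquad
\eta_2(n)=\|A(I-T_n)\|_{H^\sigma\to Z}.
\]
If $A$ is compact, then $\e_{kn}\le\eta_1(k)+\eta_2(n)\to0$ as $k,n\to\infty$.

\begin{theorem}\label{main}
Let $U$ have a $B^s_{pp}(\T^d)$ prior with $1\le p<\infty$, and let Assumption
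A hold. Let $2\le q<\infty$ and $t<s-d/p$.

\smallskip\noindent{\rm(i)} There is $C$ such that for all $k$ and $n$,
\[
\Delta_q(k,n)\le C\e_{kn},\qquad
\big(\E\|\CM_{kn}-\CM\|_{B^t_{pp}}^q\big)^{1/q}\le C\e_{kn}.
\]

\noindent{\rm(ii)} For each $\gamma>0$ there is an almost surely finite random
variable $C(\omega)$ such that, simultaneously for all $k$ and $n$,
\[
\|\CM_{kn}-\CM\|_{B^t_{pp}}
\le C(\omega)\big(k^\gamma\eta_1(k)+n^\gamma\eta_2(n)\big).
\]

\noindent{\rm(iii)} We have $\|d_J(\pi_{kn},\pi)\|_q\le C_J\e_{kn}$ for
$n\ge J$. The bounded Lipschitz distance between $\pi_{kn}$ and $\pi$, viewed
as measures on $B^t_{pp}$, tends to zero in mean as $k,n\to\infty$.
\end{theorem}

\begin{proof}
Consider two pairs $(k,n)$ and $(k',n')$. Let $P$ be the orthogonal projection
onto the sum of the ranges of $P_k$ and $P_{k'}$, and let $N\ge n,n'$. By
Lemma \ref{weights}, Theorem \ref{stability} applies with $G_0=G_{kn}$,
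$G_1=G_{k'n'}$ and $\widehat G=PGT_N$. Under $\mu_{G_{kn},m}$ the coordinates
beyond $n$ have mean zero. The law of the first $n$ coordinates and its
moments depend only on $P_km$, and do so continuously. The data
$PGT_NX+P\Noise$ converge almost surely to $PM$ as $N\to\infty$. Fatou's lemma
therefore gives
\begin{equation}\label{cauchy}
\begin{split}
\|\bra a,\bar x_{kn}-\bar x_{k'n'}\cet\|_q&\le C|a|\,\|G_{kn}-G_{k'n'}\|,\\
\|d_J(\pi_{kn},\pi_{k'n'})\|_q&\le C_J\|G_{kn}-G_{k'n'}\|,\qquad J\le n,n' .
\end{split}
\end{equation}

We identify the limit. Let $g$ be a coordinate function, or a bounded Borel
function of finitely many coordinates. For fixed $k'$ we have
$G_{k'n'}x\to P_{k'}Gx$ for $\Pi$-almost every $x$. By dominated convergence
and the Bayes formula for the finite-dimensional data $M_{k'}$,
\[
\lim_{n'\to\infty}\int g\,d\pi_{k'n'}=\E(g(X)|M_{k'})\qquad\text{almost surely}.
\]
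Bounded Lipschitz functions of finitely many $\bra M,z_j\cet$ are dense among
the square integrable functions of $M$. Each of them is the $L^2$ limit of the
same function of the $\bra M,P_{k'}z_j\cet$. Hence
$\E(g(X)|M_{k'})\to\E(g(X)|M)$ in $L^2$.

A diagonal argument now gives a sequence of pairs $(k',n')$, with both entries
tending to infinity, along which $\int g\,d\pi_{k'n'}\to\int g\,d\pi$ almost
surely for all $g$ in a given countable family. We take the coordinate
functions and, for each $J$, the indicators of a countable algebra generating
the Borel sets of $\R^J$. Since $G_{k'n'}\to G$ in norm, \eqref{cauchy} and
Fatou's lemma prove the first bounds in (i) and (iii). (In (i), take $a$
finitely supported and then use density.) The second bound in (i) follows from
the first with $a=e_\ell$, by \eqref{norms} and Minkowski's inequality, as we
may assume $q\ge p$.

For the rest of (iii), Lemma \ref{tails} and Fatou's lemma show that
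$\E\int|x_\ell|^p\,d\pi_{kn}\le C$ uniformly in $\ell,k,n$. For $\pi$ this
quantity equals $\E|X_1|^p$. So the expected bounded Lipschitz distance is at
most
\[
C\Big(\sum_{\ell>J}\ell^{p(t-s)/d}\Big)^{1/p}+C_J\,\e_{kn},\qquad n\ge J .
\]
Let first $k,n\to\infty$ and then $J\to\infty$.

Finally we prove (ii). By \eqref{cauchy} and \eqref{norms}, the limits
$\CM_{\infty n}=\lim_k\CM_{kn}$ and $\CM_{k\infty}=\lim_n\CM_{kn}$ exist in
$L^q(\prob;B^t_{pp})$. In the norm of that space,
\begin{align*}
\|\CM_{kn}-\CM_{\infty n}\|+\|\CM_{k\infty}-\CM\|&\le C\eta_1(k),\\
\|\CM_{kn}-\CM_{k\infty}\|+\|\CM_{\infty n}-\CM\|&\le C\eta_2(n).
\end{align*}
Choose $q$ with $\gamma q>2$, so that $\sum_k\sum_{n\le k}k^{-\gamma q}<\infty$.
By Markov's inequality and the Borel--Cantelli lemma, the $B^t_{pp}$ norms of
$\CM_{kn}-\CM_{\infty n}$ for $n\le k$, and of $\CM_{k\infty}-\CM$, are almost
surely at most $C(\omega)k^\gamma\eta_1(k)$. In the same way those of
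$\CM_{kn}-\CM_{k\infty}$ for $k\le n$, and of $\CM_{\infty n}-\CM$, are at most
$C(\omega)n^\gamma\eta_2(n)$. Pass from $\CM_{kn}$ to $\CM$ through
$\CM_{\infty n}$ if $n\le k$, and through $\CM_{k\infty}$ otherwise.
\end{proof}

Combining this with Proposition \ref{lower} we obtain the following.

\begin{corollary}
Under Assumption A we have $c\,\e_{kn}\le\Delta_q(k,n)\le C\e_{kn}$ for all
$k,n$ and each $2\le q<\infty$. If $p\ge2$ and $A:H^\sigma\to Z$ is bounded,
then $\Delta_q(k,n)\to0$ as $k,n\to\infty$ if and only if $A$ is compact.
\end{corollary}

\begin{remark}{\rm For $p<2$ the logarithm in Assumption A is used only in
\eqref{sum}. It ensures that few coordinates $h_i$ leave the interval on which
$\Phi_i''$ is uniformly bounded. For a general compact operator this need not
be so, and we leave open whether compactness alone is then sufficient.}
\end{remark}

\end{document}
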